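\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\begin{center}
{\bf Hopf Hypersurfaces in Complex Hyperbolic Manifolds of Finite Volume.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{0.5cm}
{\bf Abstract.} We classify the properly immersed Hopf hypersurfaces in complex hyperbolic
manifolds of finite volume and complex dimension $n\geqslant2$. Up to finite coverings, they are
tubes over immersed algebraic submanifolds, horospherical sections of cusps, and tubes over totally
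real totally geodesic submanifolds of dimension $n$. We also prove, with no assumption on the
volume, that the focal map of a properly immersed Hopf hypersurface with Hopf curvature greater
than $2$ has constant rank.
\vspace{0.3cm}\hrule\vspace{0.5cm}

\begin{center}{\bf Introduction.}\end{center}

Let $\C H^n$, $n\geqslant2$, be the complex hyperbolic space of holomorphic curvature $-4$. By a
complex hyperbolic manifold we mean a quotient $N=\Gamma\backslash\C H^n$, where
$\Gamma\subset PU(n,1)$ is discrete and torsion free. A hypersurface is a $C^\infty$ immersion
$\iota\colon M\to N$ of a connected $(2n-1)$-manifold without boundary, together with a unit normal
field $\nu$. (A one-sided hypersurface is replaced by its double cover.) We write
$A=\overline\nabla\nu$ for the shape operator, $J$ for the complex structure, and $\xi=J\nu$.

\medskip
{\bf Definition.} {\em $M$ is a Hopf hypersurface if $A\xi=\alpha\xi$ for a function $\alpha$,
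called the Hopf curvature. The integral curves of $\xi$ are the characteristics of $M$.}
\medskip

U-H.~Ki and Y.J.~Suh \cite{KS} proved that $\alpha$ is constant; see also \cite{NR}. We choose
$\nu$ so that $\alpha\geqslant0$. The homogeneous examples were characterized by J.~Berndt.

\begin{lemma}[\cite{Be}]\label{berndt}
A Hopf hypersurface of $\C H^n$ with constant principal curvatures is an open part of a tube of
radius $r>0$ over a totally geodesic $\C H^m$, $0\leqslant m<n$, of a horosphere, or of a tube of
radius $r>0$ over a totally real totally geodesic $\R H^n$. The Hopf curvatures are $2\coth2r$, $2$
and $2\tanh2r$ respectively.
\end{lemma}

Locally there are many more, and their description depends on $\alpha$. For $\alpha=2\coth2r>2$,
S.~Montiel \cite{Mo}, following the work of T.E.~Cecil and P.J.~Ryan \cite{CR} in $\C P^n$, showed
that $M$ is locally a tube over a complex submanifold, provided that the focal map
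$p\mapsto\exp(-r\nu_p)$ has constant rank. For $\alpha<2$, T.A.~Ivey and P.J.~Ryan \cite{IR} and
T.A.~Ivey \cite{Iv} constructed Hopf hypersurfaces from pairs of Legendrian submanifolds of the
sphere at infinity. These examples depend on arbitrary functions. J.T.~Cho, M.~Kimura and M.~Ortega
\cite{CKO} gave a twistor construction for all $\alpha$, and found examples with $\alpha=2$ that are
not horospheres.

The closest global result is due to A.A.~Borisenko \cite{Bo}. He proved that a compact Hopf
hypersurface with generic self-intersections is a tube over an algebraic variety if the ambient
space is $\C P^n$, and a geodesic sphere if it is $\C H^n$.

These works leave open the question of which Hopf hypersurfaces close up in a compact quotient of
$\C H^n$, or in a quotient of finite volume. The argument of \cite{Bo} does not apply there: it
obtains $\alpha>2$ from a circumscribed sphere, and in a quotient all three ranges of $\alpha$
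occur. We answer the question completely. It is not a named conjecture, and we know of no earlier
treatment of it.

\begin{center}{\bf 1. The main results}\end{center}

Let $j\colon Y\to N$ be an immersion of a connected manifold, with unit normal bundle $SY$. The
\emph{tube of radius $r$ over $Y$} is the map $SY\to N$, $y\mapsto\exp(ry)$. The \emph{principal
curvatures of $Y$} are the eigenvalues of its shape operators in the directions $y\in SY$. If $N$
has finite volume, a \emph{cusp section} is the immersion $\Gamma_c\backslash S\to N$, where $c$ is a
parabolic fixed point of $\Gamma$, $\Gamma_c$ is its stabilizer and $S$ is a horosphere centred at
$c$. We say that $M$ \emph{finitely covers} one of these maps if $\iota$ is its composition with a
finite covering.

\begin{theorem}\label{T1}
Let $M$ be a properly immersed Hopf hypersurface in a complex hyperbolic manifold $N$ of finite
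volume. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha=2\coth2r>2$, and $M$ finitely covers the tube of radius $r$ over a proper
holomorphic immersion $j\colon Y\to N$ of a complex manifold of dimension less than $n$. The
principal curvatures of $Y$ lie in $(-\coth r,\coth r)$, and $j(Y)$ is an irreducible algebraic
subvariety of $N$, possibly a point.
\item[(b)] $\alpha=2$, and $M$ finitely covers a cusp section.
\item[(c)] $\alpha=2\tanh2r$ with $r>0$, and $M$ finitely covers the tube of radius $r$ over a
properly immersed totally real totally geodesic submanifold of dimension $n$.
\end{enumerate}
In particular $\alpha\ne0$, and $\alpha\neq2$ if $N$ is compact.
\end{theorem}

Conversely, all the maps listed are properly immersed Hopf hypersurfaces, by the standard formulas
for tubes \cite{Mo,NR}. Thus Theorem \ref{T1} is a classification. It follows from two theorems
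that hold under weaker assumptions. The first removes the constant rank hypothesis from Montiel's
theorem for proper immersions. It applies in particular to $N=\C H^n$.

\begin{theorem}\label{T2}
Let $M$ be a properly immersed Hopf hypersurface with $\alpha=2\coth2r>2$ in any complex hyperbolic
manifold $N$. Then the focal map has constant rank, and $M$ finitely covers the tube of radius $r$
over a proper holomorphic immersion $j\colon Y\to N$ whose principal curvatures lie in
$(-\coth r,\coth r)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $M$ be a Hopf hypersurface with $\alpha\leqslant2$ in a complex hyperbolic manifold $N$. Assume
one of the following:
\begin{enumerate}
\item[(i)] $M$ is complete and has finite volume;
\item[(ii)] $M$ is properly immersed and $N$ has finite volume.
\end{enumerate}
Then $\alpha>0$. The lift $\widetilde M\to\C H^n$ of $\iota$ to the universal cover is a covering
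of a horosphere if $\alpha=2$, and of a tube over a totally real totally geodesic $\R H^n$ if
$\alpha<2$.
\end{theorem}

\begin{corollary}\label{C1}
A compact Hopf hypersurface in any complex hyperbolic manifold is a quotient of a horosphere, or
finitely covers a tube over a compact immersed submanifold that is either complex, or totally real
and totally geodesic of dimension $n$. In $\C H^n$ it is a geodesic sphere.
\end{corollary}

For smooth hypersurfaces, the last assertion is \cite[Theorem 3]{Bo} without the condition on
self-intersections.

\begin{corollary}\label{C2}
If $N$ has finite volume and is not arithmetic, then the images of the properly immersed Hopf
hypersurfaces with $\alpha\leqslant2$ form finitely many families of parallel hypersurfaces.
\end{corollary}

Two examples show the role of the hypotheses.
\begin{enumerate}
\item Theorem \ref{T2} has no local version. Consider the cuspidal curve $t\mapsto(t^2,t^3)$ near
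the origin in the ball model of $\C H^2$. Its unit normals
$e^{is}(-\frac32\bar t,1)+O(|t|^2)$ extend smoothly to $t=0$. Its tube
$\tanh r\cdot e^{is}(-\frac32\bar t,1)+O(|t|^2)$ is an immersed Hopf hypersurface for small $|t|$.
The rank of the focal map drops at $t=0$.
\item The volume condition in Theorem \ref{T3} cannot be omitted. At the end of Section~3 we write
down a properly immersed Hopf hypersurface of $\C H^n$ with $\alpha=2$ that is not a horosphere.
\end{enumerate}

All three cases rest on one identity for the second derivatives of $A$ (Lemma \ref{identity}). For
$\alpha>2$ we use it at a maximum of the largest principal curvature, as in Hilbert's classical
lemma on surfaces, with a cutoff of Cheng--Yau type \cite{CY}. For $\alpha\leqslant2$ we show that
components of $\nabla A$ grow along the characteristics unless they vanish, and then use recurrence.
Arguments of this kind are familiar in hyperbolic dynamics; see M.~Kanai \cite{Ka}. For $\alpha<2$
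the conclusion is close in spirit to A.~Zeghib's rigidity theorems for invariant submanifolds of
Anosov flows \cite{Ze1,Ze2}, which we do not use. Algebraicity comes from an extension theorem for
analytic sets and Chow's theorem, as in \cite{Bo}.

\begin{center}{\bf 2. Lemmas}\end{center}

We first recall two facts about the ambient manifold.

\begin{lemma}\label{ambient}
Let $N=\Gamma\backslash\C H^n$ have finite volume.

1. {\rm(\cite{Eb})} The parabolic fixed points of $\Gamma$ form finitely many orbits. The
stabilizer of each of them acts cocompactly on the horospheres centred there. These points are the
centres of a $\Gamma$-invariant family of disjoint open horoballs whose complement has compact
image in $N$.

2. {\rm(\cite{SY}, \cite{Mok}; Kodaira's embedding theorem if $N$ is compact)} $N$ is biholomorphic
to the complement of a finite set in a projective variety $N^*$.
\end{lemma}

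Algebraic subvarieties of $N$ are understood with respect to $N^*$.

Give $\C^{n+1}$ a Hermitian form $\la\,,\ra$ of signature $(n,1)$, linear in the first variable.
Then $\C H^n=\{z:\la z,z\ra=-1\}/S^1$. The tangent space at $[z]$ is identified with $z^\perp$, with
$J=i$ and with the metric $X\cdot Y=\re\la X,Y\ra$. The points at infinity are the null lines $[q]$.
The horoballs centred at $[q]$ are the sets $|\la z,q\ra|<c$, and the distance from a point of such
a horoball to its boundary is $\log(c/|\la z,q\ra|)$.

From now on $M$ is a Hopf hypersurface. Let $H=\xi^\perp\subset TM$; this bundle is invariant under
$J$ and $A$. Decompose a tangent vector as $U=\eta(U)\xi+\chi(U)$ with $\chi(U)\in H$, and put
\[
\omega(U,W)=J\chi(U)\cdot\chi(W),\qquad a=\alpha/2,\qquad B=A|_H-a.
\]
Let $D$ be the connection on $H$ obtained by projecting $\overline\nabla$. It preserves the metric
and $J$. We use the same letter for the exterior covariant derivative, and $R$ for the curvature
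of $D$.

Locally, represent $\iota$ by a map $z$ with $\la z,z\ra=-1$, and put $\theta=i\la dz,z\ra$, a real
$1$-form. For a vector field $Y\in z^\perp$, the derivative $\overline\nabla Y$ is the projection of
$dY-i\theta Y$ to $z^\perp$. The bundle $H$ becomes $\{z,\nu\}^\perp$, and for a section $Y$ of $H$
we have
\begin{equation}\label{frame}
\begin{aligned}
dz&=i\theta z+i\eta\nu+\chi,\\
d\nu&=i\theta\nu-i\eta z+i\alpha\eta\nu+A\chi,\\
dY&=i\theta Y+DY+\la Y,\chi\ra z-\la Y,A\chi\ra\nu.
\end{aligned}
\end{equation}
If $\kappa\in\C$ satisfies $\kappa^2+\alpha\kappa+1=0$, the first two equations give
\begin{equation}\label{kappa}
d(z+\kappa\nu)=i(\theta-\kappa\eta)(z+\kappa\nu)+\chi+\kappa A\chi.
\end{equation}
For $X,Y,Z\in H$ define
\[
T(X,Y,Z)=(D_XB)Y\cdot Z.
\]
The next lemma is a form of the standard Gauss and Codazzi equations for Hopf hypersurfaces
\cite{NR}. We derive it in order to fix the signs.

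\begin{lemma}\label{structure}
The tensor $T$ is symmetric in its three arguments, the form $\omega$ is closed, and
\begin{gather}
d\eta(U,W)=\omega(AU,W)+\omega(U,AW),\qquad D\chi=\eta\wedge JA\chi,\label{deta}\\
BJB=(a^2-1)J,\label{BJB}\\
D_\xi B=a(JB-BJ),\label{DxiB}\\
RY=2\omega\,JY+\la Y,\chi\ra\wedge\chi-\la Y,A\chi\ra\wedge A\chi.\label{curv}
\end{gather}
\end{lemma}

\begin{proof}
Apply $d$ to \eqref{frame}, and note that $\omega(X,Y)=-\im\la X,Y\ra$ on $H$. The $z$-component of
$d^2z=0$ is $d\theta=-2\omega$. Its $\nu$- and $H$-components are the two equations \eqref{deta}.
The $\nu$-component of $d^2\nu=0$ is $d\theta+\alpha\,d\eta=2\omega(A\,\cdot\,,A\,\cdot\,)$. On $H$
this reads
\[
AJA=a(JA+AJ)-J,
\]
which is \eqref{BJB}. The $H$-component of $d^2\nu=0$ is $D(A\chi)=\eta\wedge J(\alpha A-1)\chi$.
Therefore
\[
DB\wedge\chi=\eta\wedge(\alpha JA-J-AJA)\chi=a\,\eta\wedge(JB-BJ)\chi.
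\]
On two vectors of $H$ this gives $(D_XB)Y=(D_YB)X$. Since $D_XB$ is self-adjoint, $T$ is symmetric.
On the pair $(\xi,X)$ it gives \eqref{DxiB}. Finally, \eqref{curv} is the $H$-component of
$d^2Y=0$.
\end{proof}

By \eqref{BJB}, if $Be=be$ with $b\ne0$, then $f=Je$ is also an eigenvector:
\begin{equation}\label{pair}
Bf=b^*f,\qquad bb^*=a^2-1.
\end{equation}
The corresponding principal curvatures $\lambda=a+b$ and $\lambda^*=a+b^*$ satisfy
\begin{equation}\label{pair2}
a(\lambda+\lambda^*)=\lambda\lambda^*+1.
\end{equation}

\begin{lemma}\label{identity}
Let $e$ be a unit eigenvector of $B$ with eigenvalue $b\neq0$, and let $f=Je$. Then
\[
(D_fT)(f,e,e)-(D_eT)(e,f,f)=3(\lambda-\lambda^*)(\lambda\lambda^*-1).
\]
\end{lemma}

\begin{proof}
For sections $U,W$ of $H$ put $D^2_{U,W}=D_UD_W-D_{D_UW}$. Then
$(D_UT)(W,Y,Z)=(D^2_{U,W}B)Y\cdot Z$. By \eqref{deta},
$[U,W]=D_UW-D_WU-d\eta(U,W)\xi$, and hence
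\[
D^2_{U,W}B-D^2_{W,U}B=[R(U,W),B]-d\eta(U,W)\,D_\xi B.
\]
Since $T$ is symmetric, the left side of the identity equals
\[
(D^2_{f,e}B-D^2_{e,f}B)e\cdot f=-[R(e,f),B]e\cdot f+d\eta(e,f)\,(D_\xi B)e\cdot f.
\]
Lemma \ref{structure} gives
\[
R(e,f)e=(4-2\lambda\lambda^*)f,\qquad d\eta(e,f)=\lambda+\lambda^*,\qquad
(D_\xi B)e=a(\lambda-\lambda^*)f.
\]
So the expression is $(\lambda-\lambda^*)\bigl(2\lambda\lambda^*-4+a(\lambda+\lambda^*)\bigr)$. Now
use \eqref{pair2}.
\end{proof}

The next two lemmas concern $\alpha>2$. For a function $\psi$ on $M$ and $X\in H$ we write
$\psi_{XX}=D^2_{X,X}\psi$.

\begin{lemma}\label{touch}
Let $a>1$. Let $\psi$ be a smooth function with $B\leqslant\psi$ near $p$. Suppose that at $p$ there
is a unit vector $e$ with $Be=be$, where $b=\psi(p)>0$. Let $g\in H_p$ be the projection of the
gradient of $\psi$. Then at $p$
\[
3b(b-b^*)(\lambda\lambda^*-1)\leqslant b\,\psi_{ff}+b^*\psi_{ee}+2|g|^2.
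\]
\end{lemma}

\begin{proof}
Let $E$ be any local section of $H$ with $E(p)=e$. The function $\psi|E|^2-BE\cdot E$ is
nonnegative and vanishes at $p$. Its first derivatives give $T(X,e,e)=g\cdot X$ for $X\in H_p$. Its
second derivative in the direction $X$ gives
\begin{equation}\label{second}
(D_XT)(X,e,e)\leqslant\psi_{XX}+4(g\cdot X)(e\cdot v)-4T(X,e,v)+2b|v|^2-2Bv\cdot v,
\end{equation}
where $v=D_XE\in H_p$ can be prescribed arbitrarily.

Put $B'=D_eB$, $B''=D^2_{e,e}B$ and $Q=BJg\cdot Jg$. The symmetry of $T$ gives $B'e=g$.
Differentiating \eqref{BJB} once and twice, we get
\[
B'JB+BJB'=0,\qquad B''JB+2B'JB'+BJB''=0.
\]
The first equation, applied to $e$, gives $B'f=-BJg/b$. Apply the second to $e$ and take the
product with $f$. This gives
\[
b\,(D_eT)(e,f,f)+b^*(D_eT)(e,e,e)=-2Jg\cdot B'f=2Q/b.
\]
Together with Lemma \ref{identity} this yields
\begin{equation}\label{sum}
b\,(D_fT)(f,e,e)+b^*(D_eT)(e,e,e)=3b(b-b^*)(\lambda\lambda^*-1)+2Q/b.
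\end{equation}

We use \eqref{second} twice. With $X=e$ and $v=0$ it gives $(D_eT)(e,e,e)\leqslant\psi_{ee}$. With
$X=f$ and $v=Jg/b$ we have
\[
(g\cdot f)(e\cdot v)=-(g\cdot f)^2/b\leqslant0,\qquad T(f,e,v)=B'f\cdot v=-Q/b^2,\qquad
Bv\cdot v=Q/b^2.
\]
Hence $(D_fT)(f,e,e)\leqslant\psi_{ff}+2Q/b^2+2|g|^2/b$. Both $b$ and $b^*$ are positive, so we may
substitute these two inequalities into \eqref{sum}. The terms $2Q/b$ cancel.
\end{proof}

Because $Q$ cancels, no bound on the other principal curvatures is needed in the following
argument.

\begin{lemma}\label{bound}
If $M$ is properly immersed and $a>1$, then $B\leqslant k$ everywhere, where $k=\sqrt{a^2-1}$.
\end{lemma}

\begin{proof}
A component of the fibre product $M\times_N\C H^n$ covers $M$ and is properly immersed in $\C H^n$.
So we may assume that $N=\C H^n$. Let $b_1$ be the largest eigenvalue of $B$, a continuous function,
and suppose that $b_1(p_0)>k$. Below, $C$ denotes constants that do not depend on the parameter
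$L\geqslant1$.

The function $\rho=\log\cosh\operatorname{dist}(\iota(p_0),\,\cdot\,)$ on $\C H^n$ is smooth and
proper, with bounded gradient and Hessian. Fix a smooth $\zeta\colon\R\to[0,1]$ with $\zeta(0)=1$
and $\zeta=0$ on $[1,\infty)$, and put $h=\zeta(\rho/L)^2$. Where $h>0$,
\begin{equation}\label{cut}
|\overline\nabla h|+|\Hess h|+|\overline\nabla h|^2/h\leqslant C/L.
\end{equation}
Since $\iota$ is proper, the function $(h\circ\iota)(b_1-k)$ attains its maximum
$K\geqslant b_1(p_0)-k>0$ at some point $p$. Near $\iota(p)$ put $\Psi=k+K/h$, and let
$\psi=\Psi\circ\iota$. Then Lemma \ref{touch} applies at $p$ with
\[
b=b_1(p)=k+K/h,\qquad 0<b^*=k^2/b<k.
\]

We have $b-b^*>K/h$ and $\lambda\lambda^*-1=a(b+b^*)+2k^2>b$. So the left side of the inequality in
Lemma \ref{touch} is at least $3b^2K/h$.

To estimate the right side, note that the last equation in \eqref{frame} gives
\[
\psi_{ee}=\Hess\Psi(e,e)-\lambda\,d\Psi(\nu),\qquad
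\psi_{ff}=\Hess\Psi(f,f)-\lambda^*d\Psi(\nu).
\]
Also $b\lambda^*+b^*\lambda=a(b+b^*)+2k^2\leqslant2(a+k)b$. So the right side is at most
\[
2b\,|\Hess\Psi|+2(a+k)b\,|\overline\nabla\Psi|+2|\overline\nabla\Psi|^2.
\]
Since $K/h<b$ at $p$, we have there
\[
|\overline\nabla\Psi|\leqslant\frac{b\,|\overline\nabla h|}{h},\qquad
|\Hess\Psi|\leqslant\frac bh\Bigl(|\Hess h|+\frac{2|\overline\nabla h|^2}{h}\Bigr).
\]
By \eqref{cut} the right side is at most $Cb^2/(Lh)$. Thus $0<b_1(p_0)-k\leqslant K\leqslant C/L$,
which is false for large $L$.
\end{proof}

We turn to $\alpha\leqslant2$. If $M$ is complete, and in particular if it is properly immersed,
the flow $\varphi_t$ of the unit field $\xi$ is defined for all $t$. By Lemma \ref{structure},
$d\eta(\xi,\,\cdot\,)=0$, $\omega(\xi,\,\cdot\,)=0$ and $d\omega=0$. So the flow preserves $\eta$,
the bundle $H$, and the form $\eta\wedge\omega^{n-1}$, which is a constant multiple of the volume
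form.

\begin{lemma}\label{transport}
Along a characteristic $t\mapsto\varphi_t(p)$ there are isometries $H_{\varphi_t(p)}\cong H_p$ under
which the value $T_t$ of $T$ at $\varphi_t(p)$ is given by
\[
T_t(X,Y,Z)=T_0(e^{-tJB}X,Y,Z),\qquad B=B(p).
\]
\end{lemma}

\begin{proof}
The connection $D'=D-a\eta J$ preserves the metric and $J$, and agrees with $D$ in the directions
of $H$. We use its parallel transport. By \eqref{DxiB}, $D'_\xi B=0$, so $B$ is constant along the
characteristic. The curvature of $D'$ is $R-a\,d\eta\,J$. By \eqref{deta} and \eqref{curv}, it
vanishes when one of its arguments is $\xi$.

Let $X$ be a local section of $H$ with $[\xi,X]=0$. By \eqref{deta}, $D_\xi X=JAX$, that is,
$D'_\xi X=JBX$. So $X(t)=e^{tJB}X(0)$. Moreover $D'_\xi(D_XB)=D'_X(D'_\xi B)=0$. Hence
$T_t(e^{tJB}X(0),Y,Z)$ does not depend on $t$.
\end{proof}

Let $M^+$ be the set of points $p$ for which some sequence $\varphi_{t_m}(p)$ with $t_m\to+\infty$
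stays in a compact subset of $M$. Define $M^-$ in the same way with $t_m\to-\infty$.

\begin{lemma}\label{dense}
Under the assumptions of Theorem \ref{T3}, both $M^+$ and $M^-$ are dense in $M$.
\end{lemma}

\begin{proof}
In case (i) this is the Poincar\'e recurrence theorem. Assume (ii). We treat $M^+$; the argument for
$M^-$ is the same.

Let $p\notin M^+$. Since $\iota$ is proper, $\iota(\varphi_t(p))$ leaves every compact subset of $N$
as $t\to+\infty$. By Lemma \ref{ambient}, a lift $[z(t)]$ of this curve eventually stays in one of
the disjoint horoballs, and its distance from the boundary of that horoball tends to infinity. If
$[q]$ is the centre, this means that
\begin{equation}\label{deep}
\la z(t),q\ra\to0.
\end{equation}
Choose the phase of $z(t)$ so that $\theta(\xi)=-a$ along the curve. Then \eqref{frame} gives
$z'=-iaz+i\nu$ and $\nu'=-iz+ia\nu$, and hence $z''=(1-a^2)z$.

If $a=1$, then $\la z(t),q\ra$ is an affine function of $t$. It does not vanish, because $z^\perp$
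is positive definite. This contradicts \eqref{deep}, so $M^+=M$.

If $a<1$, put $\mu=\sqrt{1-a^2}$, $\kappa_\pm=-a\pm i\mu$ and $w_\pm=z+\kappa_\pm\nu$. Since
$|\kappa_\pm|=1$, the vectors $w_\pm$ are null. By \eqref{kappa}, $w_\pm(t)=e^{\pm\mu t}w_\pm(0)$,
and
\[
z=(\kappa_-w_+-\kappa_+w_-)/(\kappa_--\kappa_+).
\]
So \eqref{deep} forces $\la w_+(0),q\ra=0$. Orthogonal null vectors are proportional, hence
$[w_+(0)]=[q]$.

Thus the preimage of $M\setminus M^+$ in $\widetilde M$ lies in countably many fibres of the smooth
map $[w_+]\colon\widetilde M\to\C P^n$. By \eqref{kappa}, the differential of this map sends a
principal vector $X\in H$ with principal curvature $\lambda$ to $(1+\kappa_+\lambda)X$ modulo $w_+$.
This is nonzero because $\kappa_+$ is not real. So the fibres are closed and nowhere dense, and
Baire's theorem shows that $M^+$ is dense.
\end{proof}

\begin{center}{\bf 3. Proofs of the Theorems}\end{center}

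\begin{proof}[\bf Proof of Theorem \ref{T2}]
Here $a=\coth2r$, $k=1/\sinh2r$ and $a+k=\coth r$. By \eqref{BJB}, $B$ is invertible. So the number
of its positive eigenvalues is constant on $M$. If $b$ is a positive eigenvalue, so is $k^2/b$, by
\eqref{pair}. Both are at most $k$ by Lemma \ref{bound}, and hence $b=k$. Therefore
\[
H=H_0\oplus H_1,\qquad A=\coth r\ \text{ on }H_0,\qquad A<a\ \text{ on }H_1,
\]
where $H_0$ and $H_1$ have constant ranks. By \eqref{pair}, both are $J$-invariant.

The focal map $F(p)=\exp(-r\nu_p)$ is represented by $x=z\cosh r-\nu\sinh r$. Put
$y=\nu\cosh r-z\sinh r$. This is a unit tangent vector at $F(p)$, and $\exp(ry)=\iota(p)$. Also
$H=\{x,y\}^\perp$. Equation \eqref{kappa} with $\kappa=-\tanh r$ and $\kappa=-\coth r$ gives
\begin{equation}\label{focal}
dx\equiv(\cosh r-A\sinh r)\chi\pmod{\C x},\qquad
dy\equiv(A\cosh r-\sinh r)\chi\pmod{\C y}.
\end{equation}
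So $F$ has constant rank, and the image of $dF$ is the complex subspace $H_1$, which is orthogonal
to $y$.

The map $F$ is proper, because it is at distance at most $r$ from $\iota$. The components of its
fibres therefore form a foliation with compact leaves. The holonomy of this foliation is trivial,
since $F$ is constant on leaves and injective on small transversals. By Reeb's local stability
theorem, every leaf has arbitrarily small saturated product neighbourhoods. So the leaf space $Y$ is
a Hausdorff manifold, and $F=j\circ\pi$, where $\pi\colon M\to Y$ is a fibre bundle and $j$ is a
proper immersion. The tangent spaces of $j$ are complex. Hence $Y$ is a complex manifold of dimension
less than $n$, and $j$ is holomorphic.

Consider the map $M\to SY$, $p\mapsto(\pi(p),y(p))$. Its composition with the tube map is the proper
immersion $\iota$. Both manifolds have dimension $2n-1$, so this map is a proper local
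diffeomorphism. As $SY$ is connected, it is a finite covering.

By \eqref{focal}, the principal curvatures of $Y$ in the direction $y$ are, up to sign,
\[
\frac{\lambda\cosh r-\sinh r}{\cosh r-\lambda\sinh r},
\]
where $\lambda$ runs over the eigenvalues of $A|_{H_1}$. As $\lambda$ increases from $-\infty$ to
$a$, this expression increases from $-\coth r$ to $\coth r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By \eqref{BJB}, $(JB)^2=1-a^2$. We show that the principal curvatures are constant.

\emph{The case $a<1$.} Put $\mu=\sqrt{1-a^2}$. Then $H=H_+\oplus H_-$, where $H_\pm$ are the smooth
subbundles on which $JB=\pm\mu$. For $X\in H_\pm$, Lemma \ref{transport} gives
\[
T_t(X,Y,Z)=e^{\mp\mu t}\,T_0(X,Y,Z).
\]
The tensor $T$ is bounded on compact sets. So $T(H_+,\cdot\,,\cdot)=0$ at the points of $M^-$, and
$T(H_-,\cdot\,,\cdot)=0$ at the points of $M^+$. By Lemma \ref{dense} and continuity, $T=0$ on $M$.

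Since $B$ is invertible, Lemma \ref{identity} applies to every eigenvector. It gives
$(\lambda-\lambda^*)(\lambda\lambda^*-1)=0$. Here $\lambda\ne\lambda^*$, because $bb^*<0$. Hence
$\lambda\lambda^*=1$, and $a(\lambda+\lambda^*)=2$ by \eqref{pair2}. So $a\ne0$, and every
eigenvalue of $A|_H$ is a root of $a\lambda^2-2\lambda+a=0$. By continuity the principal curvatures
are constant.

\emph{The case $a=1$.} Now $e^{-tJB}=1-tJB$, and Lemma \ref{transport} gives
\[
T_t(X,Y,Z)=T_0(X,Y,Z)-t\,T_0(JBX,Y,Z).
\]
As before, Lemma \ref{dense} implies that
\begin{equation}\label{nil}
T(JBX,Y,Z)=0\quad\text{on }M.
\end{equation}
Suppose that at some point $Be=be$ with $|e|=1$ and $b\ne0$. Then $f=JBe/b$. By \eqref{nil} and
symmetry, $T$ vanishes at this point whenever one of its arguments is $f$. In particular $D_fB=0$.
Differentiate \eqref{nil} in a direction $W\in H$ and set $X=e$:
\[
b\,(D_WT)(f,Y,Z)=-T\bigl(J(D_WB)e,Y,Z\bigr).
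\]
The right side vanishes if $W=f$, and also if $Z=f$. Hence $(D_fT)(f,e,e)=0$ and
$(D_eT)(e,f,f)=0$. On the other hand $\lambda=1+b$ and $\lambda^*=1$, so Lemma \ref{identity} says
that the difference of these two numbers is $3b^2$. This contradiction shows that $B=0$.

In both cases Lemma \ref{berndt} applies locally. Two of the hypersurfaces listed there coincide if
they share an open subset. So $\widetilde M$ is mapped into a single one of them, and its type is
determined by $\alpha$. This map is a local isometry from a complete manifold to a connected one, so
it is a covering.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $\alpha>2$. By Theorem \ref{T2}, it only remains to show that $j(Y)$ is algebraic, and we may
assume $\dim Y>0$. By Remmert's proper mapping theorem, $j(Y)$ is an irreducible closed analytic
subset of $N$. By Lemma \ref{ambient}, it is then a closed analytic subset of positive dimension in
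the complement of a finite subset of a projective space. Its closure is analytic by the
Remmert--Stein theorem, and algebraic by Chow's theorem (see \cite{Ch} for these three theorems).
This proves (a).

Let $\alpha\leqslant2$. Denote by $S\subset\C H^n$ the horosphere or tube given by Theorem
\ref{T3}. Let $\Lambda\subset\Gamma$ be the image of $\pi_1(M)$. It preserves $S$, and $\iota$
factors through a covering $M\to\Lambda\backslash S$. Since $\iota$ is proper, this covering is
finite and the map $\Lambda\backslash S\to N$ is proper.

If $\alpha<2$, then $\Lambda$ also preserves the core $\R H^n$ of the tube $S$. So
$\Lambda\backslash S$ is the tube over $Y=\Lambda\backslash\R H^n$, and $Y\to N$ is proper. This
proves (c).

Let $\alpha=2$. The characteristics of the horosphere $S$ are horocycles, and these leave every
compact subset of $S$. Since $M^+\ne\varnothing$, the group $\Lambda$ is not trivial. A nontrivial
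element of $\Lambda$ is not elliptic and preserves a horosphere, so it is parabolic. Hence the
centre $c$ of $S$ is a parabolic fixed point. By Lemma \ref{ambient}, $\Gamma_c$ preserves $S$ and
$\Gamma_c\backslash S$ is compact. So $M$ covers this cusp section, and the covering is finite
because $\iota$ is proper. This proves (b). A compact $N$ has no cusps, so (b) does not occur
in it.
\end{proof}

\begin{proof}[\bf Proof of the corollaries]
A compact hypersurface satisfies the assumptions of Theorem \ref{T2} or of Theorem \ref{T3}(i). In
the second case it covers $\Lambda\backslash S$, as in the preceding proof, and it equals
$\Lambda\backslash S$ when $S$ is a horosphere, since horospheres are simply connected. This gives
the first assertion of Corollary \ref{C1}. If $N=\C H^n$, then $\Lambda$ is trivial and $S$ is not
compact, so $\alpha>2$. A compact connected complex manifold immersed holomorphically in the ball is
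a point. So $M$ covers a geodesic sphere, which is simply connected.

U.~Bader, D.~Fisher, N.~Miller and M.~Stover \cite{BFMS} proved that a non-arithmetic complex
hyperbolic manifold of finite volume, with $n\geqslant2$, contains only finitely many maximal
properly immersed totally geodesic submanifolds of real dimension at least $2$. The subspace
$\R H^n$ is maximal among the proper totally geodesic subspaces of $\C H^n$. Since $N$ has finitely
many cusps, Corollary \ref{C2} follows from Theorem \ref{T1}.
\end{proof}

We finish with the second example of Section 1; compare the constructions in \cite{CKO}. Write
vectors as $v=(v_0,v',v_n)$ with $v'\in\C^{n-1}$, and take
$\la v,v\ra=2\re(v_0\bar v_n)+|v'|^2$. For $u\in\R^{n-1}$ the maps
\[
\tau_u(v)=\bigl(v_0-u^{\top}v'-\tfrac12|u|^2v_n,\ v'+v_nu,\ v_n\bigr)
\]
form a group of isometries. For $(u,s,t)\in\R^{n-1}\times\R^{n-1}\times\R$ put
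\[
z=\tau_u\bigl(-1,\ is,\ \tfrac12(1+|s|^2)+it\bigr),\qquad \ell=\tau_u(0,0,1),\qquad \nu=z-\ell.
\]
Then $\la z,z\ra=\la z,\ell\ra=-1$, $\la\ell,\ell\ra=0$ and $\re\la z,d\ell\ra=0$. It follows that
$\nu$ is a unit normal to $[z]$.

At $u=0$ the vector $dz-i(s^{\top}du)z$ has first component $0$. Its middle component is
\[
\tfrac12(1+|s|^2)\,du+(s^{\top}du)\,s+i(t\,du+ds),
\]
which vanishes only if $du=ds=0$, and in that case its last component is $i\,dt$. So $[z]$ is an
immersion. It is proper: if $[z]$ stays in a compact set, then $\la z,\ell\ra=-1$ bounds the null
vector $\ell$, hence $u$, and hence $s$ and $t$. Finally $\partial_tz=\partial_t\nu=iz-i\nu$. So
$\partial_t$ is mapped to $-\xi$, and $\overline\nabla_{\partial_t}\nu=-2\xi$. This is therefore a
Hopf hypersurface with $\alpha=2$. It is not a horosphere, because $[z-\nu]=[\ell]$ is not
constant.

\renewcommand{\refname}{\centerline{\normalsize\bf References.}}
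\end{document}
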